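\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ar}{\operatorname{area}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The harmonic mean curvature flow of star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact star-shaped $C^{1,1}$ hypersurface in $\R^{n+1}$ has a unique weak evolution by harmonic mean curvature. The solution is of class $C^{1,1}$, becomes smooth and strictly convex, and shrinks to a round point at an explicit time. No sign condition on the curvature is needed. In $\R^3$ this removes the lower bound on the mean curvature along the flow that was assumed by Daskalopoulos and Sesum. We also show that this bound can fail, so that the corresponding statement for classical solutions is false, and that star-shapedness cannot be replaced by mean convexity.
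\end{abstract}

\maketitle

\section{Introduction}

This paper concerns closed hypersurfaces $\Sigma_t=\partial K_t\subset\R^{n+1}$, $n\ge2$, that move by the \emph{harmonic mean curvature flow}
\begin{equation}\label{HMCF}\tag{HMCF}
\frac{\partial F}{\partial t}=-\kappa\,\nu,\qquad \kappa=\frac{\sigma_n}{\sigma_{n-1}} .
\end{equation}
Here $F$ is the position vector, $\nu$ is the outer unit normal, and $\sigma_k$ is the $k$-th elementary symmetric function of the principal curvatures $\la_1\ge\dots\ge\la_n$. We write $A=(h_{ik})$ for the second fundamental form in an orthonormal frame, $H=\sigma_1$, and $V$ for the inward normal velocity. The equation is weakly parabolic when $A$ lies in the convex cone
\[
\Gamma=\{\sigma_1>0,\dots,\sigma_{n-1}>0\}.
\]
For surfaces in $\R^3$ we have $\Gamma=\{H>0\}$ and $\kappa=G/H$, where $G$ is the Gauss curvature.

The convex case is well understood. Andrews \cite{An} proved that strictly convex hypersurfaces shrink to round points. Weakly convex data were treated by Dieter \cite{Di}, Caputo and Daskalopoulos \cite{CD}, Caputo, Daskalopoulos and Sesum \cite{CDS}, and Andrews, McCoy and Zheng \cite{AMZ}. Daskalopoulos and Hamilton \cite{DH} studied negatively curved surfaces of revolution with boundary.

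Closed nonconvex surfaces were considered by Daskalopoulos and Sesum \cite{DS}, for star-shaped data in $\R^3$ with $H>0$. According to their Theorem 3.1, under the regularized speed $G/H+\gamma H$ either $H$ tends to zero somewhere or the surface shrinks to a point. They obtain a long time solution of \eqref{HMCF} by \emph{assuming} that $H$ stays bounded away from zero, uniformly in $\gamma$ and $t$. Convergence to a round point when $H$ does not tend to zero was announced in \cite{Se}. The only case of \cite{DS} that is free of this assumption is that of surfaces of revolution. We know of no later work that removes it.

We will show that $H$ can indeed tend to zero, and that the flow nevertheless continues uniquely to a round point. This requires a weak formulation, for which we use barriers in the spirit of De Giorgi (see \cite{BN}). Extend $\kappa$ to all symmetric matrices by setting $\kappa(A)=\lim_{\theta\downarrow0}\kappa(A+\theta I)\in[-\infty,\infty)$ on $\partial\Gamma$ and $\kappa=-\infty$ outside $\overline\Gamma$.

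\begin{defn}\label{def-weak}
A smooth family of smooth compact domains $D_t$, $a\le t\le b$, is an \emph{outer barrier} if $A\in\Gamma$ and $V<\kappa(A)$ on $\partial D_t$. It is an \emph{inner barrier} if $V>\kappa(A)$ on $\partial D_t$. A family of compact sets $K_t$ is a \emph{weak solution} of \eqref{HMCF} if, for every interval $[a,b]$ on which it is defined,
\begin{itemize}
\item $K_a\subset\inte D_a$ implies $K_b\subset D_b$ for every outer barrier, and
\item $D_a\subset\inte K_a$ implies $D_b\subset K_b$ for every inner barrier.
\end{itemize}
\end{defn}

By a \emph{classical solution} we mean an embedded solution with $A\in\Gamma$ that is $C^2$ in space and $C^1$ in time. Comparison at a first point of contact shows that classical solutions are weak solutions. We call $\Sigma_0$ \emph{star-shaped} if $\ip F\nu>0$. The \emph{hull} $\widehat K_0$ of $K_0$ is the intersection of all smooth compact domains $D$ with $K_0\subset\inte D$ and $A\in\Gamma$ on $\partial D$.

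\begin{thm}\label{thm-main}
Let $\Sigma_0=\partial K_0\subset\R^{n+1}$, $n\ge2$, be a compact star-shaped hypersurface of class $C^{1,1}$. There are $T\in(0,\infty)$ and a weak solution $K_t$, $0\le t<T$, starting from $K_0$, with the following properties.
\begin{enumerate}[(i)]
\item Every weak solution starting from $K_0$ agrees with $K_t$ as long as both are defined.
\item For $0<t<T$, $\Sigma_t=\partial K_t$ is an embedded $C^{1,1}$ sphere, locally Lipschitz in $t$. For each $b<T$ we have $|A|\le C(b)$ and $-C/t\le V\le C(b)$ on $(0,b]$. Almost everywhere,
\[
A\in\overline\Gamma\qquad\text{and}\qquad V\sigma_{n-1}=\sigma_n .
\]
\item There is $t_1<T$ such that $\Sigma_t$ is a smooth strictly convex solution for $t_1<t<T$. It shrinks to a round point as $t\to T$.
\item As $t\downarrow0$, $\Sigma_t$ converges in $C^1$ to $\partial\widehat K_0$, which is of class $C^{1,1}$, and
\begin{equation}\label{eq-T}
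T=\frac1{(n-1)|S^n|}\int_{\partial\widehat K_0}\sigma_{n-2}\,d\mu .
\end{equation}
If the second fundamental form of $\Sigma_0$ lies almost everywhere in a compact subset of $\Gamma$, then $\widehat K_0=K_0$ and $V$ is bounded near $t=0$.
\end{enumerate}
\end{thm}

Thus the hypersurface jumps at most once, at time zero. In the setting of \cite{DS} it does not jump at all.

\begin{cor}\label{cor-surf}
A compact star-shaped $C^{1,1}$ surface $\Sigma_0\subset\R^3$ with $H\ge0$ has a unique weak evolution by \eqref{HMCF}. It is of class $C^{1,1}$, attains the initial data in $C^1$, becomes strictly convex, and shrinks to a round point at time $T=\ar(\Sigma_0)/4\pi$.
\end{cor}

The weak formulation cannot be avoided.

\begin{thm}\label{thm-example}
There are constants $C,\gamma_0,\delta_0>0$ and real analytic star-shaped surfaces $\Sigma^\delta\subset\R^3$, $0<\delta<\delta_0$, with $H>0$ and area bounded away from zero, with the following property. For no $\gamma\in[0,\gamma_0]$ does the flow with speed $G/H+\gamma H$ have a classical solution on $[0,C\delta]$ starting from $\Sigma^\delta$. For $0<\gamma\le\gamma_0$, the alternative $H\to0$ of \cite[Theorem 3.1]{DS} occurs.
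\end{thm}

Proposition \ref{prop-tube} shows that Corollary \ref{cor-surf} is false for general embedded spheres with $H>0$. We do not decide whether weak solutions from such data, if they are allowed to jump at later times, always end in round points. Nor do we know whether the regularity in (ii) is optimal for smooth mean convex data.

Several of our tools are borrowed. The quantity $\ip F\nu+2tV$ is due to Smoczyk \cite{Sm}, and was used for this flow in \cite{DS}. The estimate for interior balls is the two-point argument of Andrews \cite{An2} and Andrews, Langford and McCoy \cite{ALM}. Those papers note that it can be combined with Smoczyk's quantity, and Lin \cite{Li} developed this for the mean curvature flow. The bound on the speed is a variant of Tso's \cite{Ts}, and the use of dilations to prove uniqueness goes back to Soner \cite{So}. Exterior ball estimates for some positive concave speeds on nonconvex hypersurfaces were recently obtained by Sheng and Zhu \cite{SZ}; ours comes from star-shapedness instead. The new ingredients are a regularization that makes sense across $\partial\Gamma$, and a curvature bound that depends on a lower bound for the diameter and not for $H$.

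\begin{rem}\label{rem-facts}
We collect the facts about $\kappa$ that will be used. Write $a\cdot A=\tr(aA)$.
\begin{itemize}
\item The function $\kappa$ is concave on $\Gamma$ \cite{HS}, nondecreasing, and homogeneous of degree one. If $\lambda|i$ denotes $\lambda$ with $\la_i$ omitted, then $\la_i-\kappa=\la_i^2\sigma_{n-2}(\la|i)/\sigma_{n-1}\ge0$, so $\kappa\le\la_n$.
\item The extension of $\kappa$ is its upper semicontinuous concave extension. Therefore
\[
\kappa(A)=\inf_{a\in\mathcal A}a\cdot A,\qquad \mathcal A=\{a=a^T: a\cdot B\ge\kappa(B)\text{ for all }B\in\Gamma\}.
\]
The set $\mathcal A$ is closed, convex and $O(n)$-invariant. Its elements satisfy $a\ge0$ and $\tr a\ge1/n$. It contains the orthogonal projections of rank one and all derivatives $\dot\kappa(B)$, $B\in\Gamma$.
\item If $A\in\partial\Gamma$ then $\sigma_{n-1}(A)=0$. If also $\kappa(A)>-\infty$, then $\sigma_n(A)=0$. Hence, for $V\in\R$,
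\begin{equation}\label{eq-alg}
V\le\kappa(A),\text{ with equality if }A\in\Gamma\quad\Longrightarrow\quad A\in\overline\Gamma,\quad V\sigma_{n-1}=\sigma_n .
\end{equation}
\item Put $A_d=A(I+dA)^{-1}$. Then $\sigma_{n-1}(A_d)=(\sigma_{n-1}+nd\,\sigma_n)/\det(I+dA)$. Consequently, if $A\in\Gamma$, $d\ge0$, $d|A|\le\frac12$ and $nd|\kappa(A)|\le\frac12$, then
\begin{equation}\label{eq-parallel}
A_d\in\Gamma,\qquad \kappa(A_d)=\frac{\kappa(A)}{1+nd\,\kappa(A)} .
\end{equation}
\item On the positive cone $\kappa$ is strictly increasing and concave, and it vanishes on the boundary of that cone. By \cite{An}, a smooth closed strictly convex hypersurface therefore shrinks smoothly to a \emph{round point}: it contracts to a point in finite time and, after rescaling, converges smoothly to a sphere.
\end{itemize}
\end{rem}

The paper is organized as follows.
\begin{enumerate}[i.]
\item In Section \ref{sec-short} we introduce a uniformly parabolic $\e$-flow and record its evolution equations.
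\item In Section \ref{sec-long} we show that it exists until its diameter is arbitrarily small, with estimates independent of $\e$.
\item In Section \ref{sec-limit} we let $\e\to0$ and prove Theorem \ref{thm-main}.
\item Section \ref{sec-ex} contains the two examples.
\end{enumerate}

\section{Short time existence for the $\e$-flow}\label{sec-short}

The speed $\kappa+\e H$ is as singular on $\partial\Gamma$ as $\kappa$ is. To remove the singularity we also truncate the infimum in Remark \ref{rem-facts}. For $0<\e<1$ put
\[
g_\e(A)=\min\{a\cdot A: a\in\mathcal A,\ \tr a\le1/\e\},\qquad f_\e=(g_\e+\e H)*\varphi_\e .
\]
Here $\varphi_\e$ is a radial mollifier on the space of symmetric matrices. Its support has radius at most $\e$ and is so small that $|f_\e-g_\e-\e H|\le\e$. The function $f_\e$ is not homogeneous, and we measure the defect by
\[
\eta(A)=f_\e(A)-\dot f_\e(A)\cdot A .
\]

\begin{lem}\label{lem-f}
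The function $f_\e$ is smooth, concave and $O(n)$-invariant on the space of all symmetric matrices. Moreover:
\begin{enumerate}[(a)]
\item $\e I\le\dot f_\e\le(\e+1/\e)I$ and $\tr\dot f_\e\ge1/n$.
\item $-\e\le\eta\le0$.
\item $\kappa-\e\le f_\e\le\la_n+\e H$.
\item $f_\e\to\kappa$ in $C^\infty_{\rm loc}(\Gamma)$, and $\limsup f_\e(A_\e)\le\kappa(A)$ whenever $A_\e\to A$.
\item Let $M,\theta>0$. For all small $\e$, if $|A|\le M$ and $|f_\e(A)|\le M$, then
\[
A+\theta I\in\Gamma,\qquad \kappa(A+\theta I)\ge f_\e(A)-\theta,\qquad |f_\e\sigma_{n-1}-\sigma_n|\le\theta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $g=g_\e+\e H$ is the minimum of $a\cdot A$ over the compact convex set $\{a\in\mathcal A:\tr a\le1/\e\}+\e I$. Its derivative, and hence $\dot f_\e$, takes values in this set. This gives (a) and $\dot f_\e\cdot A\ge g(A)$. Jensen's inequality gives $f_\e\le g$, so $\eta\le0$. Concavity gives $\eta\ge f_\e(0)\ge-\e$.

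The upper bound in (c) follows by testing with a projection of rank one. The lower bound holds because $g_\e\ge\kappa$, and $H\ge0$ wherever $\kappa>-\infty$.

On a compact subset of $\Gamma$ we have $g_\e=\kappa$ for small $\e$, since $\dot\kappa$ is bounded there. Also $g_\e$ is continuous and decreases to $\kappa$ everywhere as $\e\downarrow0$. This proves (d).

Finally, suppose that $A_\e\to A$ and $f_\e(A_\e)\to V\in\R$ along a sequence $\e\to0$. By (d), \eqref{eq-alg} applies to $(A,V)$. Thus $A+\theta I\in\Gamma$ and $\kappa(A_\e+\theta I)\to\kappa(A+\theta I)\ge V$. Now (e) follows by compactness.
\end{proof}

Let $K_0$ be as in Theorem \ref{thm-main}. Average its Minkowski functional, with a smooth weight, over rotations tending to the identity. This produces smooth star-shaped hypersurfaces $\Sigma_0^\e$ that converge to $\Sigma_0$ in $C^1$ and have uniformly bounded curvature. Hence there are $\rho,R>0$ such that on $\Sigma_0^\e$
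\begin{equation}\label{eq-data}
|F|\le R,\qquad \ip F\nu\ge2\rho,\qquad\text{interior tangent balls of radius $\rho$ exist}.
\end{equation}
The Hessians of the averages are averages of rotated Hessians, the gradients converge uniformly, and $\Gamma$ is convex. So if $A$ lies in a compact subset of $\Gamma$ on $\Sigma_0$, the same is true on $\Sigma_0^\e$, uniformly for small $\e$.

By Lemma \ref{lem-f}(a), the flow
\begin{equation}\label{reg}\tag{HMCF$_\e$}
\frac{\partial F}{\partial t}=-f_\e(A)\,\nu
\end{equation}
is strictly parabolic on every hypersurface. It therefore has a smooth solution $\Sigma_t^\e=\partial K_t^\e$ starting from $\Sigma_0^\e$. Let $[0,T_\e)$ be the maximal interval on which it is smooth and embedded.

\medskip
\noindent{\em Notation.} Until the end of Section \ref{sec-long} we omit the index $\e$. Constants never depend on $\e$. We put
\[
T_*=nR^2,\qquad \Lambda=3\rho^{-2},\qquad t_*=\frac1{8\Lambda},
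\]
and we assume that $\e<\min\{1/n,\ 1/(2nR),\ \rho/T_*,\ 1/(4n\Lambda T_*)\}$. We also write
\[
\mathcal L=\dot f^{ik}\nabla_i\nabla_k,\qquad q=\dot f\cdot A^2\ge0,\qquad \square=\partial_t-\mathcal L-q .
\]

By Lemma \ref{lem-f}(c), a sphere of radius $r\le R$ has speed between $1/(2nr)$ and $2/r$. Comparison with spheres gives $|F|\le R$ and $T_\e\le T_*$. For closed balls it gives
\begin{equation}\label{eq-ball}
B_r(p)\subset K_{t_0}\quad\Longrightarrow\quad B_{\sqrt{r^2-4(t-t_0)}}(p)\subset K_t\qquad\text{for } 0\le t-t_0<r^2/4 .
\end{equation}

\begin{lem}\label{lem-evol}
Along \eqref{reg} we have $\square f=0$ and, in an evolving orthonormal frame, $\square A\le0$. For every smooth vector field $X$ on $\R^{n+1}$,
\begin{equation}\label{eq-X}
\square\ip X\nu=-\eta\ip{D_\nu X}\nu-\dot f^{ik}\ip{D^2X(e_i,e_k)}\nu-2\dot f^{ik}h_{kl}\ip{D_{e_i}X}{e_l}.
\end{equation}
\end{lem}

\begin{proof}
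We have $\partial_t\nu=\nabla f$ and $\partial_tA=\nabla^2f+fA^2$, whence $\square f=0$. Simons' identity gives
\[
\square h_{ik}=\ddot f(\nabla_iA,\nabla_kA)+\eta\,(A^2)_{ik},
\]
and both terms are nonpositive. Next, $\partial_t\ip X\nu=-f\ip{D_\nu X}\nu+\ip X{\nabla f}$, and by the Codazzi equations
\begin{align*}
\mathcal L\ip X\nu={}&\dot f^{ik}\ip{D^2X(e_i,e_k)}\nu-(f-\eta)\ip{D_\nu X}\nu\\
&+2\dot f^{ik}h_{kl}\ip{D_{e_i}X}{e_l}+\ip X{\nabla f}-q\ip X\nu .
\end{align*}
Subtraction gives \eqref{eq-X}.
\end{proof}

\section{Long time existence for the $\e$-flow}\label{sec-long}

This section is devoted to the following result.

\begin{thm}\label{thm-e}
We have $\inf_{t<T_\e}\diam K_t=0$. There are $c_0,D_0>0$, and for each $D>0$ there is $C(D)$, such that the following hold.
\begin{enumerate}[(i)]
\item If $\diam K_t\ge D$ on $[0,b]$, then $-R/(2t)\le f\le C(D)$ for $0<t\le b$. Moreover, every point of $\Sigma_t$ has an interior tangent ball of radius $1/C(D)$ and an exterior tangent ball of radius $c_0t$.
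\item If $\diam K_t\le D_0$, then $\la_n\ge R/(2T_*)$ and $f>0$ on $\Sigma_t$.
\end{enumerate}
\end{thm}

\subsection{Monotonicity formula}
Put $s=\ip F\nu$ and $Q=s+2tf$.

\begin{lem}\label{lem-Q}
We have $\square Q=\eta$ and $Q\ge\rho$. In particular $f\ge-R/(2t)$, and the sets $t^{-1/2}K_t$ decrease with $t$.
\end{lem}

\begin{proof}
Taking $X(x)=x$ in \eqref{eq-X} gives $\square s=\eta-2f$, so $\square Q=\eta\ge-\e$. Since $q\ge0$, the maximum principle gives $Q\ge2\rho-\e t\ge\rho$. The inward normal velocity of $t^{-1/2}\Sigma_t$ is $Q/(2t^{3/2})>0$.
\end{proof}

\subsection{Curvature pinching estimates}

\begin{lem}\label{lem-int}
At every point of $\Sigma_t$ there is an interior tangent ball of radius $1/(\Lambda Q)$. In particular $\la_1\le\Lambda Q$.
\end{lem}

\begin{proof}
Let $\Phi=\rho^{-2}\exp(t/T_*)\,Q\le\Lambda Q$. By Lemma \ref{lem-Q} and $\e<\rho/T_*$ we have $\square\Phi>0$. Initially $\Phi\ge2/\rho>\la_1$. Since $\square(\Phi I-A)>0$, the maximum principle for tensors shows that $\Phi>\la_1$ for all $t$.

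Following \cite{ALM}, consider
\[
Z(x,y,t)=\tfrac12\Phi(x,t)|\xi|^2-\ip\xi{\nu(x,t)},\qquad \xi=F(x,t)-F(y,t).
\]
The interior tangent ball of radius $1/\Phi$ at $x$ lies in $K_t$ exactly when $Z(x,\cdot,t)\ge0$. Initially $Z>0$ for $x\ne y$. Because $\Phi>\la_1$, on each compact time interval $Z$ is positive in a fixed punctured neighborhood of the diagonal. So if the lemma fails, $Z$ has a first zero at some $(x,y,t)$ with $x\neq y$ and $t>0$.

We mark quantities at $y$ with a prime. The ball touches $\Sigma_t$ from inside at both points. Hence
\[
\nu'=\nu-\Phi\xi,\qquad \ip\xi\nu=\tfrac12\Phi|\xi|^2,\qquad \ip\nu{\nu'}=1-\tfrac12\Phi^2|\xi|^2 .
\]
Use normal coordinates at $x$ in which $A$, and therefore $\dot f$, is diagonal. Put $\xi_i=\ip\xi{e_i}$, and use normal coordinates at $y$ with the reflected frame $e_i'=e_i-2\xi_i\xi/|\xi|^2$. The equation $Z_{x_i}=0$ reads
\begin{equation}\label{eq-crit}
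\tfrac12|\xi|^2\,\nabla_i\Phi=-(\Phi-\la_i)\xi_i .
\end{equation}
Differentiating once more, and using \eqref{eq-crit} in the mixed derivative, we find (with no summation)
\begin{align*}
Z_{x_ix_i}&=\tfrac12|\xi|^2\big(\nabla_i\nabla_i\Phi-\Phi^2\la_i+\Phi\la_i^2\big)+2\xi_i\nabla_i\Phi+\Phi-\la_i-\ip\xi{\nabla h_{ii}},\\
Z_{x_iy_i}&=-(\Phi-\la_i),\qquad Z_{y_iy_i}=\Phi-h'_{ii},\\
Z_t&=\tfrac12|\xi|^2\big(\partial_t\Phi-\Phi^2f\big)+f-f'-\ip\xi{\nabla f}.
\end{align*}
At a first zero, therefore,
\begin{align*}
0&\ge Z_t-\sum_i\dot f^{ii}\big(Z_{x_ix_i}+2Z_{x_iy_i}+Z_{y_iy_i}\big)\\
&=\tfrac12|\xi|^2\big(\square\Phi-\eta\Phi^2\big)+\big[f(A)+\dot f(A)\cdot(A'-A)-f(A')\big]+\frac4{|\xi|^2}\sum_i\dot f^{ii}(\Phi-\la_i)\xi_i^2 .
\end{align*}
The first term is positive because $\eta\le0$. The second is nonnegative by concavity, and so is the third because $\Phi>\la_1$. This is a contradiction.
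\end{proof}

\begin{prop}\label{prop-pinch}
On $[0,T_\e)$ we have
\begin{equation}\label{eq-pinch}
\rho\le Q\le2R+4t\la_n .
\end{equation}
For $t\le t_*$ we also have $s\ge\rho/2$ and $f\le4\Lambda R$. In that range $\Sigma_t$ is a radial graph whose radial function $u$ satisfies $\partial_t\log u\ge-C$.
\end{prop}

\begin{proof}
Lemmas \ref{lem-f}(c) and \ref{lem-int} give $f\le\la_n+n\e\Lambda Q$. Thus
\[
Q\le R+2t\la_n+2T_*n\e\Lambda Q\le R+2t\la_n+Q/2,
\]
which is \eqref{eq-pinch}. The same two lemmas give $f\le2\Lambda Q$. For $t\le t_*$ it follows that $s=Q-2tf\ge Q/2$, so that $Q\le2R$ and $f\le4\Lambda R$. Finally, $\partial_t\log u=-f/s$.
\end{proof}

\begin{lem}\label{lem-ext}
Let $c_0=\frac12\min\{1/R,\rho/T_*\}$. For $t>0$, every point of $\Sigma_t$ has an exterior tangent ball of radius $c_0t$.
\end{lem}

\begin{proof}
Put $r=c_0t$ and $Z=\ip\xi\nu+|\xi|^2/(2r)$, with $\xi$ as above. We must show that $Z\ge0$. By \eqref{eq-pinch} we have $\la_n>-R/(2t)>-1/r$, so $Z$ is positive near the diagonal. As the flow is smooth and embedded, $Z>0$ off the diagonal for small $t>0$.

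At a first zero with $x\ne y$ we have $0=Z_{x_i}=(\la_i+1/r)\xi_i$, so $\xi$ is normal at $x$. Hence $\xi=-2r\nu$ and $\nu'=-\nu$. It follows that $s+s'=-2r$, and Lemma \ref{lem-Q} gives
\[
f+f'=\frac{Q+Q'+2r}{2t}\ge\frac\rho t+c_0 .
\]
Therefore $Z_t=f+f'-2c_0\ge\rho/T_*-c_0>0$, which is impossible at a first zero.
\end{proof}

\subsection{The proof of Theorem \ref{thm-e}}
The main step is an upper bound for the speed. The hypersurface need not remain star-shaped, so we first construct a substitute for the position vector.

\begin{prop}\label{prop-speed}
If $\diam K_t\ge D$ on $[0,b]$, where $b<T_\e$, then $f\le C(D)$ on $[0,b]$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-pinch} it suffices to bound $f$ at a time $\bar t\in[t_*,b]$. Fix, in this order,
\[
\beta=\min\Big\{\frac16,\ \frac1{3\Lambda(2R+4\pi T_*)}\Big\},\qquad r_0=\frac{c_0t_*}2,\qquad r=\min\Big\{1,\ \frac D2,\ \frac{\beta r_0}{36}\Big\},
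\]
and $\tau=\min\{t_*/2,\ \beta^2r^2/2,\ rt_*/R\}$. Put $t_0=\bar t-\tau\ge t_*/2$.

\smallskip
\noindent{\em Step 1. Every point of $K_{t_0}$ is within distance $2r$ of the center of a ball of radius $3\beta r$ contained in $K_{t_0}$.}

Let $x\in\Sigma_{t_0}$. Since $\diam K_{t_0}\ge2r$, a minimizing geodesic of $\Sigma_{t_0}$ of length $r$ starts at $x$. If $\la_n>\pi/r$ all along it, then the sectional curvatures along it exceed $\pi^2/r^2$, and by Bonnet's theorem it is not minimizing. So it contains a point $y$ where $\la_n\le\pi/r$. By \eqref{eq-pinch},
\[
\Lambda Q(y)\le\Lambda(2R+4\pi T_*/r)\le\frac1{3\beta r}.
\]
Lemma \ref{lem-int} gives an interior ball of radius $3\beta r$ tangent at $y$. Its center is within $r+3\beta r$ of $x$. A point of $K_{t_0}$ is either itself such a center or is within $3\beta r$ of $\Sigma_{t_0}$. As $6\beta\le1$, the claim follows.

\smallskip
\noindent{\em Step 2. There is a vector field $X$ with $\|X\|_{C^2}\le C(D)$ and $\ip X\nu\ge2c_1$ on $\Sigma_t$ for $t_0\le t\le\bar t$, where $c_1=c_1(D)>0$.}

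Let $E=\{p:B_{2\beta r}(p)\subset K_{t_0}\}$. Choose a smooth function $\chi\ge0$ that equals $1$ on $B_{4r}(0)$ and is supported in $B_{5r}(0)$. Define
\[
X(z)=\int_E(z-p)\,\chi(z-p)\,dp .
\]
The $C^2$ bound is clear. Let $z\in\Sigma_t$ with $t_0\le t\le\bar t$. By Lemma \ref{lem-Q}, $K_t\subset\sqrt{t/t_0}\,K_{t_0}$, so $z$ is within $R\tau/t_*\le r$ of $K_{t_0}$. By Step 1, $E\cap B_{4r}(z)$ contains a ball of radius $\beta r$.

Now let $p\in E\cap B_{5r}(z)$. By \eqref{eq-ball}, the point $y=p+\beta r\,\nu(z)$ belongs to $K_t$. By Lemma \ref{lem-ext} there is an exterior ball of radius $r_0$ at $z$. Hence
\[
\ip{y-z}{\nu}\le\frac{|y-z|^2}{2r_0}\le\frac{18r^2}{r_0}\le\frac{\beta r}2 .
\]
Thus $\ip{z-p}\nu\ge\beta r/2$. Integrating in $p$ proves the claim with $c_1=\beta r|B_{\beta r}|/4$.

\smallskip
\noindent{\em Step 3. The maximum principle.}

Consider a point, at a time in $[t_0,\bar t]$, where $f$ exceeds a large constant. There $t_*f-R\le Q\le R+2T_*f$. By \eqref{eq-pinch} and Lemma \ref{lem-int},
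\[
cf\le\la_n\le\la_1\le Cf .
\]
Using Lemma \ref{lem-f}(a),(b), we deduce
\[
\tr\dot f\le\frac{\dot f\cdot A}{\la_n}\le\frac{f+1}{\la_n}\le C,\qquad q\ge\la_n^2\tr\dot f\ge cf^2 .
\]
Let $\psi=\ip X\nu-c_1\ge c_1$. By \eqref{eq-X}, at such a point $\square\psi\ge c_1q-C(D)f$. Hence $\square\psi\ge c_2f^2$ wherever $f\ge C_2$, with $c_2>0$ and $C_2$ depending on $D$.

Put $W=f/\psi$. At a spatial maximum of $W$ where $W\ge C_2/c_1$, the equation $\square f=0$ gives
\[
\partial_tW\le-\frac{f\,\square\psi}{\psi^2}\le-c_2\psi W^3\le-c_1c_2W^3 .
\]
Therefore $W(\cdot,\bar t)\le\max\{C_2/c_1,\ (2c_1c_2\tau)^{-1/2}\}$. Since $\psi\le C(D)$, this bounds $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-e}]
Part (i) follows from Proposition \ref{prop-speed} and Lemmas \ref{lem-Q}, \ref{lem-int} and \ref{lem-ext}.

Suppose that the diameter stayed bounded away from zero on $[0,T_\e)$. By (i), for $t$ near $T_\e$ the hypersurfaces would be graphs with bounded $C^2$ norm in ambient balls of a fixed size. The equation is uniformly parabolic and concave, so the Evans--Krylov and Schauder estimates \cite{Kr} would bound all higher derivatives. The flow would then extend beyond $T_\e$ as a smooth embedded solution, which is a contradiction.

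For (ii), take $D_0=1/(2\Lambda R)$, and note that $D_0<\rho$. If $\diam K_t\le D_0$, then every ball in $K_t$ has radius at most $D_0/2$. Lemma \ref{lem-int} forces $Q\ge4R$ at \emph{every} point of $\Sigma_t$. Then \eqref{eq-pinch} gives $\la_n\ge R/(2T_*)$, and $2tf=Q-s>0$.
\end{proof}

\section{Passing to the limit $\e\to0$}\label{sec-limit}

For integers $m\ge m_0$, where $1/m_0\le D_0$, let $\tau_\e(m)$ be the first time at which $\diam K_t^\e=1/m$. By Theorem \ref{thm-e}(ii), the sets $K_t^\e$ decrease after time $\tau_\e(m_0)$. Choose a sequence $\e\to0$ along which $\tau_\e(m)\to\tau(m)$ for every $m$. The upper bounds on the speed give $0<\tau(m_0)<\tau(m_0+1)<\cdots$. Put
\[
T=\lim_{m\to\infty}\tau(m)\le T_* .
\]

On each compact subinterval of $(0,T)$, Theorem \ref{thm-e}(i) gives uniform bounds on the speed, and uniform interior and exterior balls. After passing to a subsequence, $K_t^\e\to K_t$ for all $t\in[0,T)$, with $C^1$ convergence of the boundaries. For $t>0$ the boundary $\Sigma_t$ is an embedded sphere. It is locally the graph of a function that is $C^{1,1}$ in space and Lipschitz in time. The velocity satisfies the bounds in Theorem \ref{thm-main}(ii), and $\diam K_t\to0$ as $t\to T$.

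\begin{lem}\label{lem-limit}
The family $K_t$ is a weak solution, and it satisfies (ii) and (iii) of Theorem \ref{thm-main}. As $t\downarrow0$, $\Sigma_t$ converges in $C^1$ to the boundary of a $C^{1,1}$ domain $K_{0+}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-f}(d) and compactness, a given outer barrier satisfies $V<f_\e(A)$ for small $\e$, and a given inner barrier satisfies $V>f_\e(A)$. A strict inclusion at time $a$ also holds with $K_a^\e$ in place of $K_a$. Comparison with the smooth flows $K_t^\e$ then shows that $K_t$ is a weak solution.

Let $0<t\le b<T$. By Lemma \ref{lem-f}(e), $H\ge-1$ on $\Sigma_t^\e$ once $\e$ is small, depending on $t$. Together with $\la_1\le C(b)$, this bounds the curvature of $\Sigma_t$ by a constant independent of $t\in(0,b]$. By Proposition \ref{prop-pinch}, for $0<t\le t_*$ the radial functions $u(\cdot,t)$ of $\Sigma_t$ are therefore bounded in $C^{1,1}$, and $\log u+Ct$ is nondecreasing in $t$. So they converge in $C^1$ as $t\downarrow0$.

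A function that is $C^{1,1}$ in space and Lipschitz in time has a second order parabolic Taylor expansion at almost every point \cite[Appendix 2]{Kr}. Let $(x_0,t_0)$ be such a point for a local graph of $\Sigma_t$. Adding $\pm\theta(|x-x_0|^2+t_0-t)$ to the Taylor polynomial gives smooth graphs that touch strictly, from either side, in a backward neighborhood. Vertical translates of them touch the $\e$-flows at nearby points. Use the monotonicity of $f_\e$ and Lemma \ref{lem-f}(d), and let first $\e\to0$ and then $\theta\to0$. We obtain $V\le\kappa(A)$, and also $V\ge\kappa(A)$ if $A\in\Gamma$. By \eqref{eq-alg}, this completes the proof of (ii).

Let $t_1=\tau(m_0)$. On a compact subinterval of $(t_1,T)$, Theorem \ref{thm-e} confines the curvature of $\Sigma_t^\e$ to a compact convex subset of the positive cone. There $f_\e\to\kappa$ smoothly and $\dot\kappa>0$. The Evans--Krylov and Schauder estimates are thus uniform in $\e$, and $\Sigma_t$ is a smooth strictly convex solution on $(t_1,T)$. Its diameter tends to zero as $t\to T$, so Andrews' theorem gives (iii).
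\end{proof}

Uniqueness will follow from the next proposition.

\begin{prop}\label{prop-barriers}
Let $0<b<T$. There is a sequence of inner barriers on $[0,b]$ with $D_0\subset\inte K_0$ and $D_b\to K_b$. There is a sequence of outer barriers on $[0,b]$ with $K_0\subset\inte D_0$, $D_0\to K_{0+}$ and $D_b\to K_b$. The convergence is in the Hausdorff distance.
\end{prop}

\begin{proof}
For a function $\mu(t)>0$ and a constant $t_0\ge0$, consider
\[
E_t=\mu(t)\,K^\e_{\vartheta(t)},\qquad \vartheta(t)=\frac{t+t_0}{\mu(t)^2}.
\]
Since $\vartheta'=\mu^{-2}-2\vartheta\mu'/\mu$, the boundary of $E_t$ has
\begin{equation}\label{eq-dilate}
A_E=\frac A\mu,\qquad V_E=\frac{f_\e(A)}\mu-\mu'Q,
\end{equation}
where $A$ and $Q\ge\rho$ are evaluated on $\Sigma^\e_\vartheta$. Below, $\delta>0$ is so small that $\frac12\le\mu\le2$ and $\vartheta$ stays below $T$ on $[0,b]$.

\smallskip
\noindent{\em Inner barriers.} Take $t_0=0$ and $\mu=1-\delta-\delta t$. By Lemma \ref{lem-f}(c), $V_E\ge\kappa(A_E)-2\e+\delta\rho$. For small $\e$, therefore, $E_t$ is an inner barrier and $E_0\subset\inte K_0$. Let $\e\to0$ and then $\delta\to0$.

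\smallskip
\noindent{\em Outer barriers.} Take $t_0=\delta^2$ and $\mu=1+\delta+\delta t$. Proposition \ref{prop-pinch} gives
\[
E_0\supset(1+\delta)\exp(-C\delta^2)K_0^\e ,
\]
so $K_0\subset\inte E_0$ for small $\delta$ and $\e$. Now $\vartheta$ ranges over a compact subset of $(0,T)$. Hence $\partial E_t$ has bounded curvature and speed, and a tubular neighborhood of fixed width. These bounds, and the constants below, depend on $\delta$ but not on $\e$ or $\theta$.

We must still move the curvature into $\Gamma$. Let $\theta>0$ be small and put $B=A_E+\theta I$. By Lemma \ref{lem-f}(e) and \eqref{eq-dilate}, if $\e$ is small depending on $\theta$, then
\begin{equation}\label{eq-B}
B\in\Gamma,\qquad V_E+\delta\rho-\theta\le\kappa(B)\le C .
\end{equation}
Let $d(x,t)$ be the signed distance to $\partial E_t$, positive outside. Define
\[
\phi=d-\theta(16R^2-|x|^2),\qquad D_t=\{\phi\le0\}.
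\]
Then $E_t\subset\inte D_t$. On $\partial D_t$ we have $0<d\le C\theta$ and $D\phi=Dd+O(\theta)$, so $\partial D_t$ is smooth. Its velocity is $V_D=V_E/|D\phi|$, where $V_E$ is evaluated at the nearest point of $\partial E_t$.

The Hessian $D^2d$ annihilates $Dd$ and equals $(A_E)_d$ on $(Dd)^\perp$, in the notation of \eqref{eq-parallel}. The tangent space of $\partial D_t$ makes an angle $O(\theta)$ with $(Dd)^\perp$. Its projection onto $(Dd)^\perp$ is therefore an isometry up to an error $O(\theta^2)$. In suitable orthonormal frames we obtain
\[
|D\phi|\,A_D=(A_E)_d+2\theta I+O(\theta^2)\ge B_d ,
\]
because $B_d=(A_E)_d+\theta I+O(\theta^2)$. By \eqref{eq-parallel} and \eqref{eq-B}, $A_D\in\Gamma$ and
\[
|D\phi|\,\kappa(A_D)\ge\kappa(B)-C\theta\ge V_E+\delta\rho-C\theta>V_E
\]
for small $\theta$. So $D_t$ is an outer barrier. Let $\e\to0$, then $\theta\to0$, and then $\delta\to0$.
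\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $K_t'$ be any weak solution starting from $K_0$. At time $b$ it is a compact set lying between the inner and outer barriers of Proposition \ref{prop-barriers}. Hence $K_b'=K_b$, which proves (i). In view of Lemma \ref{lem-limit}, only (iv) remains.

The initial slices of the outer barriers are among the domains that define $\widehat K_0$, so $\widehat K_0\subset K_{0+}$. Conversely, any such domain $D$, moved outward with a large constant speed, is an outer barrier for a short time. Thus $K_{0+}\subset D$, and $K_{0+}=\widehat K_0$.

For the $\e$-flows, the first variation formula and the degree of the Gauss map give
\[
\frac d{dt}\int_{\Sigma_t^\e}\sigma_{n-2}\,d\mu=-(n-1)\int_{\Sigma_t^\e}f_\e\sigma_{n-1}\,d\mu,\qquad \int_{\Sigma_t^\e}\sigma_n\,d\mu=|S^n| .
\]
By Lemma \ref{lem-f}(e), the derivative tends to $-(n-1)|S^n|$ locally uniformly on $(0,T)$. By Steiner's formula for the volume of parallel sets, $\int\sigma_{n-2}\,d\mu$ is continuous under Hausdorff convergence of domains with uniform interior and exterior balls. Hence $\int_{\Sigma_t}\sigma_{n-2}\,d\mu$ is an affine function of $t$ with slope $-(n-1)|S^n|$. It tends to the integral over $\partial\widehat K_0$ as $t\downarrow0$, and to zero as $t\to T$ by (iii). This proves \eqref{eq-T}.

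Finally, suppose that $A$ lies in a compact subset of $\Gamma$ on $\Sigma_0$. Then $f_\e\ge-C$ on $\Sigma_0^\e$. Choose $\alpha>0$, independent of $\e$, so that $Q+2\alpha f_\e\ge3\rho/2$ at $t=0$. Since $\square(Q+2\alpha f_\e)=\eta\ge-\e$, this function remains positive. Therefore $f_\e\ge-R/(2\alpha)$ for all $t$. The velocity is bounded near $t=0$, and so $K_{0+}=K_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-surf}]
A closed $C^{1,1}$ surface with $H\ge0$ is a $C^1$ limit of smooth surfaces with $H>0$ \cite[Lemma 2.6]{HI}. Since $\Sigma_0$ is star-shaped, these enclose $K_0$ after dilations by factors tending to $1$. Hence $\widehat K_0=K_0$, and Theorem \ref{thm-main} applies.
\end{proof}

\section{Two nonradial examples}\label{sec-ex}

In this section $n=2$. The first example rests on the following observation. A point on an axis of threefold symmetry is umbilic, so it moves inward as long as $H>0$ there. But a surface close to a monkey saddle is pushed outward.

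\begin{proof}[Proof of Theorem \ref{thm-example}]
Write the points of $\R^3$ as $(x,z)$ with $x\in\R^2$. For small $a>0$ and $\delta\ge0$ let
\[
w=|x|^4-a\operatorname{Re}(x_1+ix_2)^3+\delta|x|^2,\qquad \Sigma^\delta=\{z^2+w(x)=1+2\delta\}.
\]
These surfaces are real analytic and invariant under the rotation by $2\pi/3$ about the $z$-axis. They are star-shaped, being small perturbations of the convex surface $z^2+|x|^4=1$. Let $S$ be the surface with $\delta=0$. On $S$ we have $|x|^2<2$, so $S$ lies strictly inside $\Sigma^\delta$ for $\delta>0$.

Let $N=(4z^2+|Dw|^2)^{1/2}$, and let $w^\sharp$ be the cofactor matrix of $D^2w$. Then
\begin{align*}
N^3H&=4z^2(16|x|^2+4\delta)+2|Dw|^2+w^\sharp(Dw,Dw),\\
N^4G&=4z^2\det D^2w+2w^\sharp(Dw,Dw).
\end{align*}
On a small fixed disk $|x|\le r_1$ we have $z\neq0$ and $|D^2w|\le1$, so that $N^3H\ge4z^2(16|x|^2+4\delta)$. On $|x|\ge r_1$ we have $H>0$ when $a=\delta=0$, and therefore for all small $a$ and $\delta$. Fix such an $a>0$. Then $H>0$ on $\Sigma^\delta$ for small $\delta>0$. On $S$ we have $H>0$ except at the poles $(0,\pm1)$, where $A=0$. Near the poles of $S$,
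\[
H=(8+o(1))|x|^2,\qquad G=-(9a^2+o(1))|x|^2,\qquad\text{so}\qquad \kappa\to-\tfrac98a^2 .
\]

By a partition of unity we can thus find a smooth vector field $Y$ that equals $\pm\frac12a^2\partial_z$ near $(0,\pm1)$ and satisfies $-\ip Y\nu>\kappa+a^2/2$ at all points of $S$ other than the poles. Put $S_t=(\mathrm{id}+tY)(S)$. Near its poles $S_t$ is a translate of $S$, and elsewhere $\kappa$ varies continuously. So there are $t_0,\gamma_0>0$ such that, for $t\le t_0$ and $0\le\gamma\le\gamma_0$,
\begin{equation}\label{eq-St}
H>0\quad\text{and}\quad V>\kappa+\gamma H\qquad\text{on $S_t$, except at the two poles}.
\end{equation}

Let $\delta<a^2t_0/2$. Suppose that $\Sigma_t$ is a classical solution with speed $\kappa_\gamma=\kappa+\gamma H$ on $[0,2\delta/a^2]$, starting from $\Sigma^\delta$. We claim that $S_t$ stays strictly inside $\Sigma_t$. At a first point of contact we would have $A_\Sigma\le A_S$ and $V_\Sigma\ge V_S$. At a pole of $S_t$ this contradicts $H_\Sigma>0$. Elsewhere it contradicts \eqref{eq-St} and the monotonicity of $\kappa_\gamma$.

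Classical solutions are unique, by Theorem \ref{thm-main} if $\gamma=0$ and by strict parabolicity if $\gamma>0$. Hence $\Sigma_t$ keeps the threefold symmetry. Its north pole stays on the axis, has normal $\partial_z$, and is umbilic. The speed there is $(\frac14+\gamma)H>0$, so the height of this point never exceeds $\sqrt{1+2\delta}<1+\delta$. But it must stay above the north pole of $S_t$, which has height $1+a^2t/2$. At $t=2\delta/a^2$ this is a contradiction. The first assertion follows, with $C=2/a^2$.

For the last assertion let $\gamma>0$, and consider the maximal smooth immersed solution with $H>0$. Choose $t'>0$, independent of $\delta$ and $\gamma$, such that $s-2t'\kappa_\gamma>0$ on $\Sigma^\delta$. The functions $s+2t\kappa_\gamma$ and $s+2(t-t')\kappa_\gamma$ solve the linearized equation, as in Lemma \ref{lem-Q} with $\eta=0$. Both therefore stay positive. For $t\le t'$ the function $s$ is a convex combination of them, so the solution is star-shaped and embedded. If $C\delta<t'$, it must cease to exist by time $C\delta$, while it still encloses $S_t$. It does not shrink to a point, so the other alternative of \cite[Theorem 3.1]{DS} occurs.
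\end{proof}

The second example uses the area law $\frac d{dt}\ar(\Sigma_t)=-4\pi$, which also underlies the formula for the extinction time in \cite{DS}.

\begin{prop}\label{prop-tube}
There is a smooth embedded sphere $\Sigma_0\subset\R^3$ with $H>0$ that has the following property. No weak solution starting from $\Sigma_0$ reaches a convex surface through $C^{1,1}$ surfaces that have bounded curvature, are Lipschitz in time, and satisfy $VH=G$ almost everywhere. In particular, no classical solution from $\Sigma_0$ becomes convex.
\end{prop}

\begin{proof}
For small $r$, run a smooth simple arc through a cubical lattice of mesh $10r$ inside $B_{1/2}(0)$, rounding its corners. It can be given length at least $cr^{-2}$, curvature at most $1/(3r)$, and an embedded tubular neighborhood of radius $2r$. The boundary of its $r$-neighborhood is a $C^{1,1}$ sphere with $H\ge1/(2r)$ and area at least $c/r$. Mollifying it, we obtain a smooth sphere $\Sigma_0\subset\inte B_1(0)$ with $H>0$ and $\ar(\Sigma_0)>4\pi$.

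Suppose that a solution of the stated kind is convex at time $t$. The first variation formula and the Gauss--Bonnet theorem give $\ar(\Sigma_t)=\ar(\Sigma_0)-4\pi t$. Comparison with shrinking spheres gives $t<1$ and $K_t\subset B_{\sqrt{1-t}}(0)$. By convexity, $\ar(\Sigma_t)\le4\pi(1-t)$. Hence $\ar(\Sigma_0)\le4\pi$, which is a contradiction.
\end{proof}

\begin{thebibliography}{AMZ}

\bibitem[An]{An} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations 2 (1994), 151--171.

\bibitem[An2]{An2} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem[ALM]{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 23--32.

\bibitem[AMZ]{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations 47 (2013), 611--665.

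\bibitem[BN]{BN} G. Bellettini and M. Novaga, \emph{Minimal barriers for geometric evolutions}, J. Differential Equations 139 (1997), 76--103.

\bibitem[CD]{CD} M. C. Caputo and P. Daskalopoulos, \emph{Highly degenerate harmonic mean curvature flow}, arXiv:0804.3936.

\bibitem[CDS]{CDS} M. C. Caputo, P. Daskalopoulos and N. Sesum, \emph{On the evolution of convex hypersurfaces by the $Q_k$ flow}, arXiv:0904.0492.

\bibitem[DH]{DH} P. Daskalopoulos and R. Hamilton, \emph{Harmonic mean curvature flow on surfaces of negative Gaussian curvature}, Comm. Anal. Geom. 14 (2006), 907--943.

\bibitem[DS]{DS} P. Daskalopoulos and N. Sesum, \emph{The harmonic mean curvature flow of nonconvex surfaces in $\R^3$}, arXiv:0806.1758.

\bibitem[Di]{Di} S. Dieter, \emph{Nonlinear degenerate curvature flows for weakly convex hypersurfaces}, Calc. Var. Partial Differential Equations 22 (2005), 229--251.

\bibitem[HI]{HI} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. 80 (2008), 433--451.

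\bibitem[HS]{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem[Kr]{Kr} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem[Li]{Li} L. Lin, \emph{Mean curvature flow of star-shaped hypersurfaces}, arXiv:1508.01225.

\bibitem[Se]{Se} \emph{The harmonic mean curvature flow of a 2-dimensional hypersurface}, seminar abstract, Princeton University, \texttt{www.math.princeton.edu/node/14767}.

\bibitem[SZ]{SZ} W. Sheng and Y. Zhu, \emph{Finite-shift inverse-concavity and exterior noncollapsing for fully nonlinear curvature flows of nonconvex hypersurfaces}, arXiv:2610.29852.

\bibitem[Sm]{Sm} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. 95 (1998), 225--236.

\bibitem[So]{So} H. M. Soner, \emph{Motion of a set by the curvature of its boundary}, J. Differential Equations 101 (1993), 313--372.

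\bibitem[Ts]{Ts} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

\end{thebibliography}

\end{document}
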